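\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\def\R{\mathbb R}\def\E{\mathbb E}\def\PP{\mathbb P}\def\HH{\mathbb H}
\def\K{\mathscr K}\def\F{\mathscr F}\def\Bb{\mathscr B_b}
\def\dd{{\rm d}}\def\e{{\rm e}}\def\nn{\nabla}\def\LL{\Lambda}
\def\<{\langle}\def\>{\rangle}\def\vv{\varepsilon}

\title{\bf Adapted Derivative Formula and Sharp Harnack Inequalities
for Degenerate Diffusion Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By steering the linearized equation to zero with a feedback control, we obtain a Bismut formula with an It\^o integral for degenerate diffusions with non-linear drift and multiplicative noise. The coefficients are only $C^1$, and the structural assumptions are needed only near the starting point. The formula gives $L^p$-gradient estimates with the optimal short-time rate. When the assumptions hold uniformly in space, the same feedback gives dimension-free Harnack inequalities with this rate.
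\end{abstract}

\section{Introduction}

A formula of Bismut--Elworthy--Li type \cite{Bi,EL} writes the derivative of a diffusion semigroup as an expectation in which the test function is not differentiated. When the noise is degenerate, such a formula comes from a control problem for the linearized equation (see \cite{AT}), and the resulting estimates depend on which control is chosen.

We study the equation
\begin{equation}\label{E}
\begin{cases}
\dd X_t^{(1)}=Z^{(1)}(X_t)\,\dd t,\\
\dd X_t^{(2)}=Z^{(2)}(X_t)\,\dd t+\sigma(X_t)\,\dd B_t
\end{cases}
\end{equation}
for $X_t=(X^{(1)}_t,X^{(2)}_t)\in\R^m\times\R^d$. Here $B_t$ is a Brownian motion on $\R^d$ with filtration $(\F_t)$, and both $Z=(Z^{(1)},Z^{(2)})$ and the $d\times d$-matrix $\sigma$ are of class $C^1$. Throughout, the solution $X_t(x)$ starting at $x$ is supposed not to explode. We write $\nn=(\nn^{(1)},\nn^{(2)})$ and
$$P_tf(x)=\E f(X_t(x)),\qquad
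L=\tfrac12{\rm Tr}(\sigma\sigma^*\nn^{(2)}\nn^{(2)})+Z\cdot\nn,$$
where $f$ is in the class $\Bb$ of bounded Borel functions.

For constant $\sigma$ and linear $Z^{(1)}$, explicit formulae were found in \cite{Z,GW}. Wang and Zhang \cite[Theorem 1.1]{WZ} treated non-linear $Z^{(1)}$, again with constant $\sigma$. They assume the domination condition
\begin{equation}\label{B}
\<(\nn^{(2)}Z^{(1)})B_0^*a,a\>\ge(1-\vv)|B_0^*a|^2,\qquad a\in\R^m,
\end{equation}
for a constant matrix $B_0$ and some $\vv\in[0,1)$. They also require $\|\nn Z\|\le CW^{l_1}$ with $l_1\le1$ and $\|\nn^2Z\|\le CW^{l_2}$ for a Lyapunov function $W$, and a deterministic lower bound on a random Gramian. They verify this last bound in two cases:
\begin{enumerate}
\item[(I)] ${\rm Rank}[B_0]=m$;
\item[(II)] $A=\nn^{(1)}Z^{(1)}$ is constant and ${\rm Rank}[B_0,AB_0,\dots,A^kB_0]=m$.
\end{enumerate}
With $k=0$ in Case (I), their conclusion is
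\begin{equation}\label{old}
|\nn P_Tf|\le \frac{c_1\e^{c_2W}}{(T\land1)^{(4k-1)\lor0+3/2}}\,(P_T|f|^p)^{1/p}.
\end{equation}
Their control anticipates the path in general, and their Harnack inequalities are confined to linear $Z^{(1)}$.

Later work has gone in three directions. First, Delarue and Menozzi \cite{DM} proved Gaussian bounds for Lipschitz chains of equations in which the subdiagonal Jacobian blocks are H\"older continuous and lie in convex sets of invertible matrices. Derivatives of the density were estimated in \cite{P} for smooth chains, and in \cite{CMPZ} for kinetic equations under H\"older and convexity assumptions. Dong and Peng \cite{DP} obtained gradient bounds under a bracket condition with $Z^{(1)}$ at least $C^3$. Second, Porretta and Redaelli \cite{PR} recently proved smoothing from weighted $L^\infty$ to Lipschitz functions, at the sharp rate, for globally Lipschitz and uniformly non-degenerate chains with additive (possibly non-local) noise. Third, Harnack inequalities in the sense of \cite{W97} were proved in \cite{BGM} for Brownian motion paired with the time integral of a non-linear function of it. Log-Harnack inequalities with distribution dependent noise were proved in \cite{HW} for linear $Z^{(1)}$, with rate $T^{-4k-3}$, and in \cite{QRW} for Hamiltonian systems with non-linear degenerate drift.

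The aim of this paper is to construct an \emph{adapted} control of optimal cost from first derivatives alone. It removes the bound on $\nn^2Z$, the restriction $l_1\le 1$ and the matrix $B_0$, and it allows multiplicative noise. In Cases (I) and (II) it improves \eqref{old} to
\begin{equation}\label{new}
|\nn P_Tf|\le \frac{c\,W^{\kappa l_1}}{(T\land1)^{k+3/2}}\,(P_T|f|^p)^{1/p},\qquad p>1.
\end{equation}

We first fix notation. Regard $\R^m$ and $\R^d$ as subspaces of $\R^{m+d}$, and take orthogonal decompositions
$$\R^m=E_1\oplus\dots\oplus E_n,\qquad \R^d=E_0\oplus E_{n+1},$$
with $E_0,\dots,E_n$ non-zero. Let $\pi_j$ be the projection onto $E_j$. The noise will pass along $E_0\to E_1\to\dots\to E_n$. The space $E_{n+1}$ holds noisy directions which are not used for this; it is $\{0\}$ in the usual chains, but it is needed for Case (II). Put
$$|v|_t^2=\sum_{j=0}^{n+1}\frac{|\pi_jv|^2}{t^{2(j\land n)+1}},\qquad v\in\R^{m+d},\ t\in(0,1].$$
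The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_{HS}$. For an open set $U$ and a constant $\LL\ge1$, consider the following condition.

\paragraph{(C)} With $\K$ the closed convex hull of $\{\nn Z^{(1)}(y):y\in U\}$:
\begin{enumerate}
\item[(C1)] on $U$ we have $\|\nn Z\|\le\LL$, $\|\sigma^{-1}\|\le\LL$, $\|\nn_v\sigma\|_{HS}\le\LL|v|$ and $\pi_{n+1}\nn_v\sigma=0$ for all $v$;
\item[(C2)] $\pi_jM\pi_i=0$ for $M\in\K$, $2\le j\le n$ and $0\le i\le j-2$;
\item[(C3)] $|\pi_{j-1}M^*a|\ge\LL^{-1}|a|$ for $M\in\K$, $1\le j\le n$ and $a\in E_j$.
\end{enumerate}

Conditions (C2) and (C3) are a version of the structure used in \cite{DM}, but we shall impose them only locally. We call $(\LL,\tau)\in[1,\infty)\times(0,1]$ \emph{admissible at $x$} if there is $\rho\in C^2(\R^{m+d})$ with $\rho(x)\le0$ such that $U=\{\rho<1\}$ is either bounded or the whole space, {\bf(C)} holds on $U$ with constant $\LL$, and
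\begin{equation}\label{rho}
L\rho\le\tau^{-1},\qquad |\sigma^*\nn^{(2)}\rho|^2\le\tau^{-1}\qquad\text{on }U.
\end{equation}
If {\bf(C)} holds on the whole space, we may take $\rho=0$ and $\tau=1$. At the other extreme, suppose that (C1) and (C2) hold near $x$, and that the maps $\pi_j\nn Z^{(1)}(x):E_{j-1}\to E_j$ are onto at the single point $x$. By continuity {\bf(C)} holds on a ball of small radius $r$ about $x$, and $\rho=|\cdot-x|^2/r^2$ gives an admissible pair. Between these extremes lies the following assumption.

\paragraph{(H)} There are constants $C\ge1$, $l\ge0$ and a $C^2$ function $W\ge1$, tending to infinity at infinity, such that $LW\le CW$, $|\sigma^*\nn^{(2)}W|\le CW$, and {\bf(C)} holds on $\{W<r\}$ with $\LL=Cr^l$ for every $r>1$.

\medskip
Fix $T>0$. Let $\HH$ be the Cameron--Martin space, with $\|h\|_\HH^2=\int_0^T|\dot h_t|^2\dd t$. We look for an adapted $\HH$-valued $h$ such that
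\begin{equation}\label{BS}
\nn_vP_Tf(x)=\E\bigg[f(X_T(x))\int_0^T\<\dot h_t,\dd B_t\>\bigg],\qquad f\in\Bb.
\end{equation}
The corresponding control problem is to bring to zero the solution of
\begin{equation}\label{lin}
\dd z_t=\nn Z(X_t)z_t\,\dd t+\big(0,\ (\nn_{z_t}\sigma)(X_t)\,\dd B_t-\sigma(X_t)\dot h_t\,\dd t\big),\qquad z_0=v.
\end{equation}

\begin{thm}\label{T1}
There is a constant $\kappa>0$, depending only on $n$, such that the following hold for all $T>0$.
\begin{enumerate}
\item[$(1)$] Let $(\LL,\tau)$ be admissible at $x$. Then $P_Tf$ is $C^1$ near $x$ for every $f\in\Bb$. For each $v$, formula \eqref{BS} holds with an adapted $h$ satisfying
\begin{equation}\label{hq}
(\E\|h\|_\HH^q)^{1/q}\le c(n,q)\LL^\kappa|v|_{T\land\tau},\qquad q\ge2.
\end{equation}
Consequently, for every $p>1$,
\begin{equation}\label{G1}
|\nn_vP_Tf(x)|\le c(n,p)\LL^\kappa|v|_{T\land\tau}\,(P_T|f|^p(x))^{1/p}.
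\end{equation}
\item[$(2)$] Under {\bf(H)}, formula \eqref{BS} holds at every point, and for $p>1$ and $f\in\Bb$,
\begin{equation}\label{G2}
|\nn_vP_Tf|\le c(n,p,C,l)\,W^{\kappa l}\,|v|_{T\land1}\,(P_T|f|^p)^{1/p}.
\end{equation}
\item[$(3)$] Let {\bf(C)} hold on $\R^{m+d}$, and put $\omega=\sup_{x,y}\|\sigma(x)-\sigma(y)\|\in[0,\infty]$. There is a constant $\mathcal C=c(n)\LL^\kappa$ such that for all $x,y$ and all $f\in\Bb$ with $\inf f>0$,
\begin{equation}\label{LH}
P_T\log f(y)\le\log P_Tf(x)+\mathcal C|x-y|_{T\land1}^2,
\end{equation}
and, whenever $p>1$ and $(p-1)^2\ge\mathcal Cp\,\omega^2$,
\begin{equation}\label{PH}
(P_Tf(y))^p\le P_Tf^p(x)\exp\Big[\frac{\mathcal Cp}{p-1}|x-y|_{T\land1}^2\Big].
\end{equation}
If $\sigma$ is constant, then \eqref{PH} holds for all $p>1$, and
\begin{equation}\label{RL}
|\nn_vP_Tf|^2\le\mathcal C|v|_{T\land1}^2(P_Tf)\big\{P_T(f\log f)-(P_Tf)\log P_Tf\big\}.
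\end{equation}
\item[$(4)$] Let {\bf(C)} hold on $\R^{m+d}$ with $E_{n+1}=\{0\}$. For every $x$, every $0\le j\le n$ and every unit vector $v\in E_j$,
$$\liminf_{t\downarrow0}\ t^{j+1/2}\sup\big\{|\nn_vP_tf(x)|:\ f\in C_b^1,\ \|f\|_\infty\le1\big\}>0.$$
\end{enumerate}
\end{thm}

The constants in (1)--(3) do not depend on $m$ or $d$. For every equation covered by (4), the short-time rates in \eqref{G1} are optimal, and by Pinsker's inequality so are those in \eqref{LH}.

For Brownian noise, the closest earlier result is \cite[Theorem 1.2 and its generalizations]{PR}, which has the same rates. Beyond it, Theorem \ref{T1} gives a derivative formula, the pointwise bound $(P_T|f|^p)^{1/p}$ in place of a supremum norm, and Harnack inequalities, all with multiplicative noise. Parts (1) and (2) need neither a global Lipschitz bound nor uniform non-degeneracy. As for \cite{WZ}, condition {\bf(C)} replaces the pathwise Gramian hypothesis by a condition on the coefficients. We do not claim that the abstract Gramian hypothesis implies {\bf(C)}; we show that {\bf(C)} holds in both cases where \cite{WZ} verifies that hypothesis.

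Several ideas in the proof are borrowed. The feedback is designed by backstepping \cite{KKK}, with gains that blow up at a prescribed time as in \cite{SWHK}. Related time-dependent constructions appear in \cite{PR} and, for Langevin dynamics, in \cite{ACZ}. Finishing the control before an exit time goes back to Thalmaier \cite{T}. Coupling by change of measure is due to \cite{ATW}, and our treatment of multiplicative noise follows the elliptic argument of \cite{W11}. The new ingredients are a single feedback which works for all of $\K$ (Lemmas \ref{L1} and \ref{L2}) and a restarting scheme which localizes it without loss in the rate (Lemma \ref{L3}).

Section 2 reduces \eqref{BS} to the control problem. Section 3 solves that problem and proves Theorem \ref{T1}. Section 4 treats Cases (I) and (II).

\section{A General Result}

\begin{thm}\label{T2}
Let $T>0$ and let $O\subset U$ be open sets. Assume that either $U$ is bounded, or $\nn Z$ and $\nn\sigma$ are bounded on $\R^{m+d}$. Suppose there is $c>0$ such that for every $x\in O$ and $v\in\R^{m+d}$ there are an adapted $h$ with $\E\|h\|_\HH^2\le c^2|v|^2$ and a stopping time $\vartheta\le T$ for which, almost surely,
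$$X_t(x)\in U\ \text{ for }t\le\vartheta,\qquad z_\vartheta=0,\qquad \dot h_t=0\ \text{ for }t>\vartheta,$$
where $z$ solves \eqref{lin}. Then $P_Tf\in C^1(O)$ for all $f\in\Bb$, and \eqref{BS} holds on $O$.
\end{thm}

\begin{proof}
(a) Let $\nn Z$ and $\nn\sigma$ be bounded, and let $f\in C_b^1$. We use the following standard facts; see \cite[\S1.3, \S2.2, \S2.3]{N} for those on the Malliavin derivative $D$. The Jacobian $J_t=\nn X_t$ is invertible, $P_Tf$ is $C^1$ with $\nn_vP_Tf=\E\<\nn f(X_T),J_Tv\>$, and for adapted square integrable $h$,
$$D_hX_T=J_T\int_0^TJ_t^{-1}(0,\sigma(X_t)\dot h_t)\,\dd t,\qquad
\E D_h[f(X_T)]=\E\bigg[f(X_T)\int_0^T\<\dot h_t,\dd B_t\>\bigg].$$
Variation of constants in \eqref{lin} gives $z_T=J_Tv-D_hX_T$. Since $z$ stays at zero after $\vartheta$, we get $J_Tv=D_hX_T$, and \eqref{BS} follows.

(b) Let $U$ be bounded and $f\in C_b^1$. For $N$ so large that $\overline U\subset\{|y|<N\}$, multiply $Z$ and $\sigma$ by a smooth compactly supported function equal to $1$ on $\{|y|\le N\}$. Denote the new solution and semigroup by $X^N$ and $P^N$. The process $X^N$ agrees with $X$ until $|X|$ reaches $N$, hence up to $\vartheta$. So (a) applies to $P^N_T$ with the same $h$. For $N'\ge N$ we obtain, on $O$,
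$$|\nn P_T^Nf-\nn P_T^{N'}f|\le2c\|f\|_\infty\sqrt{p_N},\qquad
p_N(x):=\PP\Big(\sup_{t\le T}|X_t(x)|\ge N\Big).$$
In the definition of $p_N$ we may replace $X$ by $X^N$, whose law on path space is weakly continuous in $x$. The event is closed, so $p_N$ is upper semicontinuous. By non-explosion $p_N\downarrow0$, and by Dini's theorem the convergence is locally uniform. Since $P_T^Nf\to P_Tf$, it follows that $P_Tf\in C^1(O)$ and that \eqref{BS} passes to the limit.

(c) In both cases we now have
\begin{equation}\label{L2b}
|\nn P_Tg|\le c(P_Tg^2)^{1/2}\quad\text{on }O,\qquad g\in C_b^1.
\end{equation}
Hence $x\mapsto P_T(x,\cdot)$ is Lipschitz in total variation on any closed ball $Q\subset O$. Let $(x_i)$ be dense in $Q$ and put $\nu=\sum_{i\ge1}2^{-i}P_T(x_i,\cdot)$. Given $f\in\Bb$, choose uniformly bounded $f_N\in C_b^1$ with $f_N\to f$ in $L^2(\nu)$. The functions $P_T|f_N-f|^2$ are equi-Lipschitz on $Q$ and tend to zero at each $x_i$, so they tend to zero uniformly on $Q$. By \eqref{L2b}, $\nn P_Tf_N$ is uniformly Cauchy on $Q$. Thus $P_Tf$ is $C^1$ in the interior of $Q$, and \eqref{BS} for $f_N$ yields \eqref{BS} for $f$.
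\end{proof}

\section{Proof of Theorem \ref{T1}}

Let {\bf(C)} hold on $U$ with constant $\LL$. For $M\in\K$ and $1\le j\le n$, let $M_j:E_{j-1}\to E_j$ be the restriction of $\pi_jM$. The first lemma provides a non-linear substitute for the map $B_0^*$ in \eqref{B}.

\begin{lem}\label{L1}
Let $\ell=68\LL^7$. For $1\le j\le n$ there is an $\ell$-Lipschitz map $\psi_j:E_j\to E_{j-1}$ with $\psi_j(0)=0$ and
$$\<M_j\psi_j(a),a\>\ge|a|^2,\qquad M\in\K,\ a\in E_j.$$
\end{lem}

\begin{proof}
For a unit vector $a\in E_j$, let $\mu(a)$ be the point of least norm in the compact convex set $\{M_j^*a:M\in\K\}$. By (C1), (C3) and convexity,
\begin{equation}\label{mu}
\LL^{-1}\le|\mu(a)|\le\LL,\qquad \<M_j^*a,\mu(a)\>\ge|\mu(a)|^2\quad(M\in\K).
\end{equation}
If $b$ is another unit vector, write $\mu(b)=M_j^*b$ with $M\in\K$. Then \eqref{mu} gives $\<\mu(b),\mu(a)\>\ge|\mu(a)|^2-\LL^2|a-b|$. Adding the same inequality with $a$ and $b$ exchanged, we get
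$$|\mu(a)-\mu(b)|^2\le2\LL^2|a-b|.$$

We now approximate $\mu$ by a Lipschitz map in the standard way. Put $\epsilon=1/(8\LL^4)$ and take a maximal $\epsilon^2$-separated subset of the unit sphere. On this set $\mu$ is Lipschitz with constant $2\LL/\epsilon=16\LL^5$. By Kirszbraun's theorem, this restriction extends to a map $g:E_j\to E_{j-1}$ with the same Lipschitz constant. Every unit vector $a$ is within $\epsilon^2$ of the chosen set, so
$$|g(a)-\mu(a)|\le2\LL\epsilon+\sqrt2\LL\epsilon\le\frac1{2\LL^3}.$$
By \eqref{mu}, $|g(a)|\le2\LL$ and $\<M_jg(a),a\>\ge1/(2\LL^2)$ for unit $a$. Define $\psi_j(a)=2\LL^2|a|\,g(a/|a|)$ and $\psi_j(0)=0$. Its Lipschitz constant is at most $2\LL^2(2\LL+2\cdot16\LL^5)\le\ell$.
\end{proof}

We next define the feedback. For $s\in(0,1]$ let
$$\Theta_s=\sum_{j=0}^{n+1}s^{-(j\land n)-1}\pi_j,\qquad\text{so that}\qquad
|z|_s^2=s|\Theta_sz|^2,\quad |z|\le s|\Theta_sz|.$$
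Set $\gamma_{n+1}=a_{n+1}=0$ and, successively for $j=n,n-1,\dots,0$,
\begin{align*}
b_j&=1+\ell\sum_{i=j+1}^n\gamma_i,\\
a_j&=(n+1+\LL)b_j+\ell\gamma_{j+1}(\LL+\LL\ell\gamma_{j+1}+a_{j+1}),\\
\gamma_j&=2+(n+1)(a_j+\LL)^2.
\end{align*}
For $u\in\R^{m+d}$ write $u^j=\pi_ju$, and define $w=w(u)$ by
$$w^{n+1}=u^{n+1},\qquad w^n=u^n,\qquad
w^j=u^j+\gamma_{j+1}\psi_{j+1}(w^{j+1})\quad(j=n-1,\dots,0).$$
The map $u\mapsto w$ is Lipschitz and vanishes at $0$. Moreover,
\begin{equation}\label{bj}
|u^j+\dots+u^{n+1}|\le b_j|w|,\qquad 0\le j\le n.
\end{equation}
The feedback is
$$F(s,z)=\gamma_0\,w^0(\Theta_sz)+\frac{n+3}s\,\pi_{n+1}z\ \in\R^d.$$
It is Lipschitz in $z$, uniformly for $s$ bounded away from $0$. All the constants above are polynomials in $\LL$. So we can fix a number $K=c(n)\LL^{\kappa_0(n)}$ with $K\ge4\LL$ and $K\ge(\LL b_0)^2$ such that
\begin{equation}\label{K}
K^{-1}|u|\le|w(u)|\le K|u|,\qquad \LL^2|z|+\LL|F(s,z)|\le K|\Theta_sz|.
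\end{equation}

\begin{lem}\label{L2}
Let $0<S\le1/K$. Let $(z_t)_{0\le t<S}$ be continuous and adapted, with $z^{(1)}$ locally absolutely continuous, and suppose that
$$\dot z_t^{(1)}\in\{Mz_t:M\in\K\}\ \text{ a.e.},\qquad
\dd z_t^{(2)}=-F(S-t,z_t)\,\dd t+G_t\,\dd B_t,$$
where $\|G_t\|_{HS}\le\LL|z_t|$ and $\pi_{n+1}G_t=0$. Put $u_t=\Theta_{S-t}z_t$.
\begin{enumerate}
\item[$(1)$] We have $\sup_{t<S}|u_t|\le K^2\Gamma|u_0|$, where $\E(\Gamma^q|\F_0)^{1/q}\le c_q$ for all $q\ge1$, with $c_q$ depending only on $q$. If $G=0$, then $\Gamma=1$. In particular, $z_t\to0$ as $t\uparrow S$.
\item[$(2)$] If $z_0$ is deterministic and $\|G_t\|\le\omega$, then for $\lambda>0$ with $8\lambda K^2\omega^2\le1$,
$$\E\exp\bigg[\lambda\int_0^S|u_t|^2\dd t\bigg]\le\exp\big[2\lambda K^4|z_0|_S^2\big].$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $s=S-t$ and $w_t=w(u_t)$. For almost every $t$, pick $M\in\K$ with $\dot z_t^{(1)}=Mz_t$. This matrix enters only pointwise estimates, so no measurable choice is needed. By (C2) and the definition of $F$,
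\begin{align*}
s\,\dd u^0&=(-\gamma_0w^0+r^0)\,\dd t+G\,\dd B,\\
s\,\dot u^j&=M_ju^{j-1}+r^j\qquad(1\le j\le n),\\
s\,\dot u^{n+1}&=-2u^{n+1},
\end{align*}
where
$$r^0=u^0,\qquad r^j=(j+1)u^j+\pi_jM\sum_{i=j}^{n+1}s^{(i\land n)+1-j}u^i.$$
Since $s\le1$, \eqref{bj} gives $|r^j|\le(n+1+\LL)b_j|w|$ for $0\le j\le n$.

For $1\le j\le n$, the paths of $w^j$ and $\psi_j(w^j)$ are locally absolutely continuous, and $|\frac{\dd}{\dd t}\psi_j(w^j)|\le\ell|\dot w^j|$ almost everywhere. Put $e^n=r^n$ and $e^j=r^j+\gamma_{j+1}s\frac{\dd}{\dd t}\psi_{j+1}(w^{j+1})$ for $j<n$. Then
\begin{equation}\label{w}
\begin{split}
s\,\dd w^0&=(-\gamma_0w^0+e^0)\,\dd t+G\,\dd B,\\
s\,\dot w^j&=M_jw^{j-1}-\gamma_jM_j\psi_j(w^j)+e^j\qquad(1\le j\le n).
\end{split}
\end{equation}
We claim that $|e^j|\le a_j|w|$. This is clear for $j=n$. If it holds for $j+1$, then \eqref{w} gives $s|\dot w^{j+1}|\le(\LL+\LL\ell\gamma_{j+1}+a_{j+1})|w|$, and the claim for $j$ follows from the definition of $a_j$.

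Take the inner product of each drift with the corresponding component of $w$, and sum. By Lemma \ref{L1} and $\<w^{j+1},M_{j+1}w^j\>\le\LL|w^j||w|$, the sum is at most
$$-2|w^{n+1}|^2+\sum_{j=0}^n\Big\{-\gamma_j|w^j|^2+(a_j+\LL)|w^j||w|\Big\}\le-|w|^2.$$
Here we used the definition of $\gamma_j$ and
$$(a_j+\LL)|w^j||w|\le(n+1)(a_j+\LL)^2|w^j|^2+\frac{|w|^2}{4(n+1)}.$$
Next, $\|G\|_{HS}\le\LL s|u|\le\LL b_0s|w|$, and $(\LL b_0)^2\le1/S\le1/s$. So the It\^o correction $s^{-2}\|G\|_{HS}^2$ is at most $|w|^2/s$, and It\^o's formula yields
\begin{equation}\label{key}
\dd|w_t|^2\le\frac2s\<w_t^0,G_t\,\dd B_t\>=|w_t|^2\<\beta_t,\dd B_t\>,\qquad|\beta_t|\le\frac2{\sqrt S},
\end{equation}
where $\beta_t=2G_t^*w^0_t/(s|w_t|^2)$ if $w_t\ne0$, and $\beta_t=0$ otherwise.

(1) Let $\mathcal E$ be the stochastic exponential of $\int_0^\cdot\<\beta_t,\dd B_t\>$. By \eqref{key} and It\^o's formula, $|w_t|^2/\mathcal E_t$ is non-increasing. With \eqref{K}, this gives the bound for $\Gamma=\sup_{t<S}\mathcal E_t^{1/2}$. The moment estimate follows from $\int_0^S|\beta_t|^2\dd t\le4$ and Doob's inequality. Finally, $|z_t|\le(S-t)|u_t|\to0$.

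(2) Put $I_t=\int_0^t|w_r|^2\dd r$ and $\mathcal M_t=2\int_0^t\<w^0_r,G_r\dd B_r\>$. Applying \eqref{key} to $s|w_t|^2$ gives $I_t\le S|w_0|^2+\mathcal M_t$. Also $\<\mathcal M\>_t\le4\omega^2I_t$. For $\lambda'=\lambda K^2$ we have $8\lambda'\omega^2\le1$, and hence
$$\lambda'I_t-2\lambda'S|w_0|^2\le2\lambda'\mathcal M_t-2\lambda'^2\<\mathcal M\>_t.$$
The exponential of the right side has expectation at most $1$. Let $t\uparrow S$, and use $|u|\le K|w|$ and $S|w_0|^2\le K^2|z_0|_S^2$.
\end{proof}

The process may leave $U$ before time $S$. To deal with this, we restart the feedback with a shorter deadline each time the process moves closer to $\partial U$.

\begin{lem}\label{L3}
Let $(\LL,\tau)$ be admissible at $x$, with $U=\{\rho<1\}$. For any $T>0$ and $v\in\R^{m+d}$ there are an adapted $h$ satisfying \eqref{hq} and a stopping time $\vartheta\le T$ such that $X_t\in U$ for $t\le\vartheta$, $z_\vartheta=0$, and $\dot h_t=0$ for $t>\vartheta$.
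\end{lem}

\begin{proof}
(a) \emph{Construction.} Let $S=(T\land\tau)/K$ and $S_i=8^{-i}S$, so that $\sum_{i\ge0}S_i<2S<T$. Put $\theta_0=0$, $\Omega_0=\Omega$ and, for $i\ge0$,
$$\theta_{i+1}=\inf\{t\ge0:\rho(X_t)\ge1-2^{-i-1}\},\qquad
\Omega_{i+1}=\Omega_i\cap\{\theta_{i+1}<\theta_i+S_i\}.$$
Then $\theta_i<T$ on $\Omega_i$, and $\Omega_i\in\F_{\theta_i\land T}$.

Stage $i$ takes place on $\Omega_i$. Starting from the value $z_{\theta_i}$ already constructed ($z_0=v$), solve on $[\theta_i,\theta_i+S_i)$ the equation
\begin{equation}\label{stage}
\begin{cases}
\dd z_t^{(1)}=\nn Z^{(1)}(X_{t\land\theta_{i+1}})z_t\,\dd t,\\
\dd z_t^{(2)}=-F(\theta_i+S_i-t,z_t)\,\dd t+(\nn_{z_t}\sigma)(X_{t\land\theta_{i+1}})\,\dd B_t.
\end{cases}
\end{equation}
Its coefficients are uniformly Lipschitz in $z$ on compact subintervals, so it has a unique solution. Since $X_{t\land\theta_{i+1}}\in U$, Lemma \ref{L2} applies after a time shift by $\theta_i\land T$, with initial value $1_{\Omega_i}z_{\theta_i}$. We keep this solution until time $\theta_{i+1}\land(\theta_i+S_i)$, and during that time we set
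\begin{equation}\label{h}
\dot h_t=\sigma(X_t)^{-1}\big\{\nn Z^{(2)}(X_t)z_t+F(\theta_i+S_i-t,z_t)\big\}.
\end{equation}
With this choice \eqref{stage} coincides with \eqref{lin}. On $\Omega_{i+1}$ we pass to stage $i+1$. On $\Omega_i\setminus\Omega_{i+1}$ we put $\vartheta=\theta_i+S_i$. There $z_t\to0$ as $t\uparrow\vartheta$, and we set $z=0$ and $\dot h=0$ from then on.

(b) \emph{The number of stages.} On $\Omega_{i+1}$, the process $\rho(X_t)$ increases by at least $2^{-i-1}$ between $\theta_i$ and $\theta_{i+1}<\theta_i+S_i$. By \eqref{rho}, its drift and its quadratic variation over this interval are both at most
$$\frac{S_i}\tau\le\frac{8^{-i}}{4\LL}\le2^{-i-2}.$$
So its martingale part increases by at least $2^{-i-2}$. The exponential martingale inequality gives
\begin{equation}\label{prob}
\PP(\Omega_{i+1})\le\exp\big[-\tfrac12\,4^{-i-2}\cdot4\LL8^i\big]=\exp\big[-\LL2^{i+1}/16\big].
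\end{equation}
Hence there are almost surely finitely many stages. Thus $\vartheta$ is a well defined stopping time with the required properties.

(c) \emph{The cost.} On $\Omega_i$, let $\xi_i$ be the supremum of $|\Theta_{\theta_i+S_i-t}z_t|$ along the solution of \eqref{stage}, and put $\xi_i=0$ elsewhere. The function $s\mapsto|\Theta_sz|$ is non-increasing, so on $\Omega_{i+1}$
$$|\Theta_{S_{i+1}}z_{\theta_{i+1}}|\le8^{n+1}|\Theta_{S_i}z_{\theta_{i+1}}|\le8^{n+1}\xi_i.$$
Let $K_q=8^{n+1}c_{2q}K^2$. Lemma \ref{L2}(1) and induction give $\|\xi_i\|_{L^{2q}}\le K_q^{i+1}|\Theta_Sv|$. By \eqref{h}, (C1) and \eqref{K}, we have $|\dot h_t|\le K\xi_i$ during stage $i$. Since $\vartheta\le2S$, H\"older's inequality and \eqref{prob} yield
$$(\E\|h\|_\HH^q)^{1/q}\le\sqrt{2S}\,K\sum_{i\ge0}\|\xi_i\|_{L^q}
\le\sqrt2\,KK_q|v|_S\bigg(1+\sum_{i\ge1}K_q^i\,\e^{-\LL2^i/(32q)}\bigg).$$
The series is bounded uniformly in $\LL\ge1$. Indeed, $K_q\le\e^{c'\LL}$ for some $c'=c'(n,q)$, so the $i$-th term is at most $\e^{-i}$ for $i\ge i_0(n,q)$. Each of the remaining terms is a power of $\LL$ times a decaying exponential in $\LL$. Finally $|v|_S\le K^{n+1/2}|v|_{T\land\tau}$. The total bound is therefore $c(n,q)K^{n+7/2}|v|_{T\land\tau}$, which is \eqref{hq}.
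\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Let $O=\{\rho<1/2\}$. The function $2\rho-1$ shows that $(\LL,\tau/4)$ is admissible at every point of $O$, with the same set $U$. Apply Lemma \ref{L3} with $(\LL,\tau)$ at $x$, and with $(\LL,\tau/4)$ at the other points of $O$. Theorem \ref{T2} then gives the $C^1$ property and \eqref{BS}. Estimate \eqref{G1} follows from \eqref{hq} by the H\"older and Burkholder--Davis--Gundy inequalities.

(2) Take $\rho=W/W(x)-1$. Then $U=\{W<2W(x)\}$ is bounded, and on $U$ we have $L\rho\le2C$ and $|\sigma^*\nn^{(2)}\rho|^2\le4C^2$. So the pair $\LL=C(2W(x))^l$, $\tau=1/(4C^2)$ is admissible at $x$, and (1) applies.

(3) Let $S=(T\land1)/K$. By the semigroup property, Jensen's inequality and $|\cdot|_S\le K^{n+1/2}|\cdot|_{T\land1}$, it is enough to prove \eqref{LH} and \eqref{PH} for $P_S$ with the norm $|\cdot|_S$. Let $Y_t=X_t(y)$. On $[0,S)$ let $\tilde X$ solve, with $\tilde X_0=x$,
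$$\dd\tilde X^{(1)}_t=Z^{(1)}(\tilde X_t)\dd t,\qquad
\dd\tilde X^{(2)}_t=\big\{Z^{(2)}(Y_t)-F(S-t,\tilde X_t-Y_t)\big\}\dd t+\sigma(\tilde X_t)\dd B_t.$$
Put $z=\tilde X-Y$. Then $\dot z^{(1)}_t=Mz_t$ with $M=\int_0^1\nn Z^{(1)}(Y_t+rz_t)\dd r\in\K$. So Lemma \ref{L2} applies with $G_t=\sigma(\tilde X_t)-\sigma(Y_t)$, and $\tilde X_t\to Y_S$ as $t\uparrow S$. Define
$$\eta_t=\sigma(\tilde X_t)^{-1}\big\{Z^{(2)}(\tilde X_t)-Z^{(2)}(Y_t)+F(S-t,z_t)\big\},$$
$$R_t=\exp\bigg[\int_0^t\<\eta_r,\dd B_r\>-\frac12\int_0^t|\eta_r|^2\dd r\bigg].$$
By \eqref{K}, $|\eta_t|\le K|u_t|$. The process $\tilde X$ solves \eqref{E} driven by $B-\int_0^\cdot\eta_r\dd r$.

We claim that
\begin{equation}\label{gir}
\E[R_S\,g(Y_S)]\le P_Sg(x),\qquad 0\le g\in\Bb.
\end{equation}
Let $\zeta_N=S\land\inf\{t:\int_0^t|\eta_r|^2\dd r\ge N\}$. By Girsanov's theorem, $B-\int_0^{\cdot\land\zeta_N}\eta_r\dd r$ is a Brownian motion under $R_{\zeta_N}\PP$. The solution of \eqref{E} from $x$ driven by it agrees with $\tilde X$ before $\zeta_N$. Hence $\E[R_Sg(Y_S)1_{\{\zeta_N=S\}}]\le P_Sg(x)$. Since $\int_0^S|\eta_r|^2\dd r<\infty$ almost surely, letting $N\to\infty$ proves \eqref{gir}.

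By Jensen's inequality, \eqref{gir} and Lemma \ref{L2}(1),
\begin{align*}
P_S\log f(y)&=\E\log\big(R_Sf(Y_S)\big)+\frac12\E\int_0^S|\eta_t|^2\dd t\\
&\le\log P_Sf(x)+\tfrac12c_2^2K^6|x-y|_S^2.
\end{align*}
This is \eqref{LH}. Next, put $\alpha=1/(p-1)$. H\"older's inequality and \eqref{gir} give
$$(P_Sf(y))^p\le P_Sf^p(x)\,(\E R_S^{-\alpha})^{p-1}.$$
By the Cauchy--Schwarz inequality and the supermartingale property of stochastic exponentials,
$$\E R_S^{-\alpha}\le\bigg(\E\exp\bigg[(2\alpha^2+\alpha)\int_0^S|\eta_t|^2\dd t\bigg]\bigg)^{1/2},
\qquad 2\alpha^2+\alpha\le\frac{2p}{(p-1)^2}.$$
If $(p-1)^2\ge16K^4p\,\omega^2$, then Lemma \ref{L2}(2) applies with $\lambda=2pK^2/(p-1)^2$. It gives
$$(\E R_S^{-\alpha})^{p-1}\le\exp\Big[\frac{2pK^6}{p-1}|x-y|_S^2\Big],$$
which proves \eqref{PH}.

Now let $\sigma$ be constant, and use Lemma \ref{L3} with $\rho=0$ and $\tau=1$. There is only one stage and $\Gamma=1$, so $\|h\|_\HH^2\le K^6|v|_S^2$ almost surely. For $\lambda>0$, formula \eqref{BS} and the entropy inequality give
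$$\pm\nn_vP_Tf\le\lambda\big\{P_T(f\log f)-(P_Tf)\log P_Tf\big\}
+\lambda(P_Tf)\log\E\,\e^{\pm\lambda^{-1}\int_0^T\<\dot h_t,\dd B_t\>}.$$
The last term is at most $K^6|v|_S^2P_Tf/(2\lambda)$. Minimizing over $\lambda$ proves \eqref{RL}.

(4) Let $\dot\phi_t=Z(\phi_t)$ with $\phi_0=x$. Put $\Delta_t=X_t(x)-\phi_t$ and $\Pi_j=\pi_j+\dots+\pi_n$. Below, $t\le1$ and $c$ may depend on $x$. Since the coefficients are Lipschitz, $\|\Delta_t\|_{L^2}\le c\sqrt t$. By (C2), $|\frac{\dd}{\dd t}\Pi_j\Delta_t|\le\LL|\Pi_{j-1}\Delta_t|$ for $j\ge1$. By induction, $\|\Pi_j\Delta_t\|_{L^2}\le ct^{j+1/2}$.

For any positive $b\ge\|\<\Delta_t,v\>\|_{L^2}$, take $f(y)=\sin(\<y-\phi_t,v\>/b)$. Using $\cos r\ge1-r^2/2$, we find
\begin{equation}\label{low}
b\,\nn_vP_tf(x)=\E\big[\cos(\<\Delta_t,v\>/b)\<J_tv,v\>\big]\ge\frac12-\E|J_tv-v|.
\end{equation}
The right side tends to $1/2$ as $t\downarrow0$, and we may take $b=ct^{j+1/2}$.
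\end{proof}

\begin{rem}
The proof of \eqref{LH} and \eqref{PH} uses only differences of the coefficients. So both inequalities remain true when $Z$ and $\sigma$ are merely Lipschitz and {\bf(C)} holds for their almost everywhere defined derivatives. The required inclusion $Z^{(1)}(x)-Z^{(1)}(y)\in\{M(x-y):M\in\K\}$ then follows by mollification.
\end{rem}

\begin{rem}
Let $E_{n+1}=\{0\}$, and let $\K$ be a compact convex set satisfying (C2). Then (C3), for some $\LL$, is necessary as well as sufficient for the rates in \eqref{G1} to hold for all drifts with $\nn Z^{(1)}\in\K$. Indeed, if (C3) fails for every $\LL$, then $\pi_{j-1}M^*v=0$ for some $M\in\K$ and some unit vector $v\in E_j$. For $Z^{(1)}(x)=Mx$ we get $|\frac{\dd}{\dd t}\<\Delta_t,v\>|\le\|M\|\,|\Pi_j\Delta_t|$. Hence \eqref{low}, whose proof does not use (C3), holds with $b=ct^{j+3/2}$.
\end{rem}

\section{Two Specific Cases}

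For comparison with \cite{WZ} we use the following assumption. It is weaker than the standing hypothesis of that paper, since $l$ is arbitrary and second derivatives of $Z$ do not appear.

\paragraph{(H$_0$)} The matrix $\sigma$ is constant and invertible. There are $C,l\ge0$ and a $C^2$ function $W\ge1$, tending to infinity at infinity, with $LW\le CW$, $|\nn^{(2)}W|\le CW$ and $\|\nn Z\|\le CW^l$.

\subsection{Case (I): full rank}

Here we take $n=1$, $E_0=\R^d$ and $E_1=\R^m$. Condition (C2) and the last part of (C1) are void. It turns out that \eqref{B} can be dropped altogether.

\begin{thm}\label{T41}
Let $p>1$.
\begin{enumerate}
\item[$(1)$] Suppose that at a point $x$ the matrix $\sigma(x)$ is invertible and $\nn^{(2)}Z^{(1)}(x)$ has rank $m$. Then \eqref{BS} holds at $x$ with an adapted $h$, and there is $c_p(x)<\infty$ such that for all $T>0$, $v\in\R^{m+d}$ and $f\in\Bb$,
$$|\nn_vP_Tf(x)|\le c_p(x)\bigg(\frac{|v^{(1)}|}{(T\land1)^{3/2}}+\frac{|v^{(2)}|}{(T\land1)^{1/2}}\bigg)(P_T|f|^p(x))^{1/p}.$$
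\item[$(2)$] Let $\lambda(x)=\min_{|a|=1}|(\nn^{(2)}Z^{(1)}(x))^*a|$. If $Z^{(1)}\in C^2$ and $Z$, $\nn Z$, $\nn^2Z^{(1)}$, $\sigma$, $\sigma^{-1}$, $\nn\sigma$ and $1/\lambda$ have polynomial growth, then $c_p$ can be chosen with polynomial growth.
\item[$(3)$] Under {\bf(H$_0$)} and \eqref{B} with ${\rm Rank}[B_0]=m$, one can take $c_p=cW^{\kappa l}$ for a constant $c$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose $r\in(0,1]$ such that on the closed ball of radius $r$ about $x$, the matrix $\sigma$ is invertible and $\|\nn Z^{(1)}-\nn Z^{(1)}(x)\|\le\lambda(x)/2$. This bound passes to the convex hull, so (C3) holds on the ball once $\LL\ge2/\lambda(x)$. For $\rho=|\cdot-x|^2/r^2$ we have, on the ball,
$$L\rho\le\frac{\|\sigma\|_{HS}^2+2|Z|}{r^2},\qquad|\sigma^*\nn^{(2)}\rho|^2\le\frac{4\|\sigma\|^2}{r^2}.$$
Thus an admissible pair exists, and Theorem \ref{T1}(1) applies.

(2) In the proof of (1), the numbers $1/r$, $\LL$ and $1/\tau$ can now be bounded by a polynomial in $|x|$.

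(3) Inequality \eqref{B} is preserved under convex combinations and limits. So every $M\in\K$ satisfies $|\pi_0M^*a|\ge(1-\vv)|B_0^*a|\ge c|a|$ for some $c>0$. Hence {\bf(H)} holds, and Theorem \ref{T1}(2) applies.
\end{proof}

\begin{exa}
Let $m=d$ and $H(x,y)=V(x)+\sqrt{1+|y|^2}$, where $V\ge0$ is $C^2$, tends to infinity at infinity, and satisfies $\|\nn^2V\|\le C(1+V)^l$. Consider the relativistic Hamiltonian system
$$\dd X_t=\nn_yH(X_t,Y_t)\,\dd t,\qquad
\dd Y_t=-\big\{\nn V(X_t)+\nn_yH(X_t,Y_t)\big\}\dd t+\dd B_t.$$
Since $\nn_y^2H\to0$ as $|y|\to\infty$, condition \eqref{B} forces $B_0=0$, and \cite[Theorem 1.1]{WZ} does not apply. For $W=H$, however, we have $LW\le d/2$, $|\nn_yW|\le1$ and $\nn_y^2H\ge W^{-3}I$. So {\bf(H)} holds with exponent $l\lor3$, and \eqref{BS} and \eqref{G2} follow. On the other hand $|\dot X_t|<1$, so the laws starting from distant positions are mutually singular. This shows that {\bf(H)} is not enough for Theorem \ref{T1}(3).
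\end{exa}

\subsection{Case (II): the Kalman condition}

\begin{thm}\label{T42}
Assume {\bf(H$_0$)} and \eqref{B}. Let $A=\nn^{(1)}Z^{(1)}$ be constant, and suppose that ${\rm Rank}[B_0,AB_0,\dots,A^kB_0]=m$, with $k$ the least such integer.
\begin{enumerate}
\item[$(1)$] For all $T>0$, formula \eqref{BS} holds with an adapted $h$, and \eqref{new} holds with $l_1=l$.
\item[$(2)$] If $\nn Z$ is bounded, there is $c>0$ such that for all $T>0$, $p>1$, $x,y\in\R^{m+d}$ and $0\le f\in\Bb$,
$$(P_Tf(y))^p\le P_Tf^p(x)\exp\bigg[\frac{cp\,|x-y|^2}{(p-1)(T\land1)^{2k+3}}\bigg].$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $n=k+1$, $V_0=\{0\}$ and $V_j={\rm Ran}[B_0,\dots,A^{j-1}B_0]$. Put
$$E_j=V_j\ominus V_{j-1}\quad(1\le j\le n),\qquad E_0={\rm Ran}\,B_0^*,\qquad E_{n+1}={\rm Ker}\,B_0.$$
Every $M\in\K$ has the form $(A,M')$, where $\<M'B_0^*a,a\>\ge(1-\vv)|B_0^*a|^2$ for all $a\in\R^m$.

Replace $a$ by $a+tb$, with $b\in{\rm Ker}\,B_0^*$ and $t\in\R$ arbitrary. This gives $\<M'B_0^*a,b\>=0$, so $M'E_0\subset{\rm Ran}\,B_0=E_1$. Together with $AV_i\subset V_{i+1}$, this proves (C2).

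For $a\in E_1$ we have $(1-\vv)|B_0^*a|^2\le\<B_0^*a,\pi_0M^*a\>$. Since $B_0^*$ is injective on $E_1$, it follows that $|\pi_0M^*a|\ge c|a|$ for some $c>0$. For $j\ge2$, the identity $V_j=V_1+AV_{j-1}$ shows that the constant map $\pi_jA:E_{j-1}\to E_j$ is onto. So (C3) holds with a constant independent of $U$.

Thus {\bf(H)} holds, and {\bf(C)} holds on the whole space if $\nn Z$ is bounded. Since $|v|_t\le t^{-k-3/2}|v|$ for $t\le1$, both assertions follow from Theorem \ref{T1}.
\end{proof}

When $\nn^{(2)}Z^{(1)}=B_0$ and $\nn Z$ is bounded, we may take $E_0=\R^d$ instead. Theorem \ref{T1}(4) then shows that the exponent $k+3/2$ cannot be lowered for any pair $(A,B_0)$. The last example shows that, for Harnack inequalities, (C2) and (C3) cannot be replaced by the Kalman condition for each matrix in $\K$.

\begin{exa}
Let $m=2$, $d=1$ and $\epsilon>0$. Consider
$$\dd X_t=Y_t\,\dd t,\qquad \dd X'_t=\big(X_t+\epsilon\sqrt{1+Y_t^2}\big)\dd t,\qquad\dd Y_t=\dd B_t.$$
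The drift is smooth with bounded derivatives. Each element of $\K$ is a pair $(A,b)$ with $b=(1,\beta)^*$ and $Ab=(0,1)^*$, so it satisfies the Kalman condition. Yet for $T\le\epsilon$,
$$X'_T-X'_0-TX_0=\int_0^T\Big\{(T-t)Y_t+\epsilon\sqrt{1+Y_t^2}\Big\}\dd t\ge0.$$
So $X'_T\ge0$ almost surely when the process starts at the origin. When it starts at $(0,-r,0)$ with $r$ large, $X'_T<0$ has positive probability. Hence neither \eqref{LH} nor \eqref{PH} holds with any finite constant.
\end{exa}

\end{document}
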